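# Optimal line separators for unit disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ unit disks with at most $m$ intersecting pairs, how many disks must a line cut if it may leave at most $(\frac12+\varepsilon)n$ disks on each side? We show that, uniformly for $0\le\varepsilon\le\frac13$, the worst-case answer is
$$\Theta\left(\sqrt{(m+n)\log\Big(2+\min\Big\{\frac1\varepsilon,\frac n{\sqrt{m+n}}\Big\}\Big)}\right).$$
This removes the logarithm from the line separator theorem of Carmi et al. and determines the trade-off between balance and size. The main step is a family of $n$ pairwise disjoint unit disks for which every halving line cuts $\Omega(\sqrt{n\log n})$ disks. It gives a negative answer to the planar case of a question of Hoffmann, Kusters and Miltzow.

## 1. Introduction

Disks are closed, and unit disks have radius 1. A line *cuts* the disks that it meets. It is *$\varepsilon$-balanced* for a family of $n$ disks if each of its two open sides contains at most $(\frac12+\varepsilon)n$ disks. It is a *halving line* if each open side contains at most $n/2$ centers. Logarithms are natural unless a base is shown.

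### Previous results

Carmi et al. [2] proved that $n$ unit disks with $m$ intersecting pairs have a $\frac16$-balanced line, that is, a $2/3$-separator, cutting $O(\sqrt{(m+n)\log n})$ disks. They obtained $O(\sqrt{m+n})$ with the weaker balance $4/5$. For $9n\le m\le n^2/6$, they also gave heavily overlapping families in which every line through a particular centerpoint cuts $\Omega(\sqrt{m\log(n/\sqrt m)})$ disks. They asked for balance better than $2/3$ and for a trade-off between balance and size.

For pairwise disjoint unit disks, Alon, Katchalski and Pulleyblank [1] found a direction in which every line cuts $O(\sqrt{n\log n})$ disks. In particular, some halving line satisfies this bound. Their matching lower bound gives a line cutting many disks in each direction, but that line need not be halving.

Hoffmann, Kusters and Miltzow [7] found $\varepsilon$-balanced lines cutting $O(\sqrt{n/\varepsilon})$ of $n$ disjoint unit disks. They asked whether $n$ disjoint unit balls in $\mathbb R^d$ always have a halving hyperplane meeting $O(n^{1-1/d})$ balls. To my knowledge, the best planar bounds for this question were $\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$.

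If the separator need not come from a line or hyperplane, size $O(\sqrt m)$ is achievable for disks (Fox and Pach [5]), and size $O_d(m^{1/d}n^{1-2/d})$ for balls (Fox and Tidor [6]).

### New results

Let $\operatorname{sep}(n,m,\varepsilon)$ be the least $s$ such that every family of $n$ unit disks with at most $m$ intersecting pairs has an $\varepsilon$-balanced line cutting at most $s$ disks. With the convention $1/0=\infty$, put
$$\rho=\min\Big\{\frac1\varepsilon,\frac n{\sqrt{m+n}}\Big\},\qquad B=\sqrt{(m+n)\log(2+\rho)}.$$

**Theorem 1.** There are absolute constants $c>0$ and $n_0$ such that, for all $n\ge n_0$, $0\le m\le\binom n2$ and $0\le\varepsilon\le\frac13$,
$$cB\le \operatorname{sep}(n,m,\varepsilon)\le 200B.$$
A line satisfying the upper bound can be found in $O(n)$ time with probability at least $3/4$. For $\varepsilon>0$, it can be found deterministically in $O(n/\varepsilon)$ time. The line has at most $(\frac12+\varepsilon)n$ centers on each open side.

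The algorithms run on a real RAM with rounding and do not need to know $m$. The lower bound comes from the following construction.

**Theorem 2.** There is $k_0$ such that, for all integers $k\ge k_0$ and $n\ge2^{7k}$, there are $n$ pairwise disjoint unit disks with the following property. Every line with at most $(\frac12+8^{-k})n$ centers on each open side cuts at least $\sqrt{nk}/60$ disks.

These theorems improve the earlier results as follows.

* For every fixed balance greater than $1/2$, a line separator of size $O(\sqrt{m+n})$ can be found in deterministic linear time. At balance $2/3$, this removes the logarithm from [2] and is optimal.
* The size bound of [2] can be achieved with perfect balance.
* For disjoint disks, the bound $O(\sqrt{n/\varepsilon})$ of [7] becomes $O(\sqrt{n\log(1/\varepsilon)})$. This is optimal for $n^{-1/2}\le\varepsilon\le\frac13$.
* Taking $k=\lfloor\frac17\log_2n\rfloor$ shows that the worst case for halving lines of disjoint unit disks is $\Theta(\sqrt{n\log n})$. Thus the question of [7] has a negative answer in the plane.

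Section 6 shows, by a classical Fourier argument, that the answer to that question is positive for every $d\ge3$.

### Origins of the methods

The upper bound combines the strips around the median used in [7] with Córdoba's $L^2$ overlap argument [3]. Lemma 4 is a variant of the Besicovitch–Perron construction with Pál joins; see Keich [8] for the sharp logarithmic saving in such constructions. The main new step, Lemma 5, is inspired by the point sets with many halving lines of Tóth [11] and Nivasch [9], in which one new middle point serves many halving lines. All proofs are given in full.

## 2. The upper bound

Fix $n$ unit disks with at most $m$ intersecting pairs, and let $P$ be the set of their centers.

**Lemma 3.** Let $q\ge2$ be an integer and let $w\ge2$. Let $S_1,\dots,S_r$ be closed strips of width at most $w$, whose directions are distinct members of $\{\theta_0+i\pi/q:0\le i<q\}$. If $\sum_i|P\cap S_i|\ge2n$, then
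$$n\le 2wq\sqrt{(m+n)\log(eq)}.$$

*Proof.* Widen each $S_i$ by 1 on both sides, obtaining a strip $T_i$ of width at most $2w$. Let $N=\sum_i\mathbf 1_{T_i}$, and let $f$ be the sum of the indicator functions of the disks. Then
$$\int f=\pi n,\qquad \int fN\ge2\pi n,\qquad \int f^2\le\pi(n+2m).$$
Since $\sin(\pi j/q)\ge2\min(j,q-j)/q$,
$$\int N(N-1)=\sum_{i\ne j}|T_i\cap T_j|\le4w^2q\sum_{j=1}^{q-1}\frac1{\sin(\pi j/q)}\le4w^2q^2\log(eq).$$
We have $(N-1)_+^2\le N(N-1)$, so Cauchy–Schwarz gives
$$(\pi n)^2\le\Big(\int f\,(N-1)_+\Big)^2\le8\pi(m+n)w^2q^2\log(eq).\qquad\square$$

**Candidate lines.** For $\theta\in[0,\pi)$, let $u=(\cos\theta,\sin\theta)$, and let $a$ be a median of the projections $\langle p,u\rangle$, $p\in P$. For $0\le j\le n$, call the line $\langle x,u\rangle=a+3j$ a *candidate* if at most $(\frac12+\varepsilon)n$ projections are smaller than $a+3j$.

The candidates have indices $0,1,\dots,j^*$ for some $j^*\ge0$. Each has at most $(\frac12+\varepsilon)n$ centers on each open side. Different candidates cut disjoint sets of disks. Median selection and bucket counting find the candidate cutting the fewest disks in $O(n)$ time.

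Put $s=200B$. Since $\rho\ge1$, we have $s\ge\sqrt{m+n}$. We may assume $s<n$, as otherwise any candidate will do. Call $\theta$ *bad* if all its candidates cut more than $s$ disks. Set $b=1+\lfloor\varepsilon n/s\rfloor$.

**Claim.** If $\theta$ is bad, the strip $a-1\le\langle x,u\rangle\le a+3b-2$ contains at least $bs/2$ centers.

If $j^*\ge b-1$, the first $b$ candidates cut more than $bs$ disks in total, all centered in the strip. Otherwise $b\ge2$ and the line of index $b-1\le n$ is not a candidate. Then more than $\varepsilon n\ge(b-1)s\ge bs/2$ projections lie in $[a,a+3(b-1))$. This proves the claim.

**Few directions are bad.** Let $q$ be the least power of two with $q\ge8n/(bs)$. Since $\max(s,\varepsilon n)\le bs<2n$,
$$4<q\le\frac{16n}{bs}\le16\rho.$$
Fix $\theta_0\in[0,\pi/q)$, and suppose that at least half of the angles $\theta_0+i\pi/q$, $0\le i<q$, are bad. Their strips satisfy the hypothesis of Lemma 3 with $w=3b$. Hence
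$$s\le96\sqrt{(m+n)\log(16e\rho)}\le192B,$$
where we used $16e\rho\le(2+\rho)^4$. This contradicts $s=200B$.

So for every $\theta_0$, fewer than half of these angles are bad. This proves the upper bound. Averaging over $\theta_0$ shows that a uniformly random angle is bad with probability at most $1/2$. The better of two independent trials therefore succeeds with probability at least $3/4$.

For $\varepsilon>0$, let $Q$ be the least power of two with $Q\ge16/\varepsilon$. Then $q$ divides $Q$, so one of the angles $i\pi/Q$, $0\le i<Q$, is not bad. Trying all of them takes $O(n/\varepsilon)$ time. $\square$

## 3. Sweeps

The plan for Theorem 2 is to rotate a line so that it always runs through a long, densely filled region, while the total mass stays small. To make the moving line halving, we add distant counterweights. Their mass is proportional to the total variation of the mass below the line.

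For a Besicovitch-type construction, this variation is too large. We reduce it by repeatedly arranging many copies of the construction so that they share one counterweight.

A *column measure* $\mu$ consists of finitely many vertical lines $\{x\}\times\mathbb R$ with $x\in\mathbb Z$, called *columns*. Each carries a measurable, compactly supported density $f_x:\mathbb R\to[0,1]$ with respect to length.

A *sweep of duration* $\tau>0$ is a column measure together with a continuous piecewise linear function $h:[0,\tau]\to\mathbb R$ satisfying $h(0)=h(\tau)=0$. Its line at time $t$ is the graph of
$$L_t(x)=tx+h(t).$$
The mass below this line,
$$G(t)=\sum_x\int_{-\infty}^{L_t(x)}f_x(y)\,dy,$$
is a Lipschitz function of $t$. We write

* $M$ for the total mass of $\mu$,
* $V$ for the total variation of $G$ on $[0,\tau]$,
* $K$ for the number of columns.

The sweep is *$(\ell,w)$-heavy* if, for every $t$, at least $\ell$ columns $x$ satisfy $f_x=1$ on $[L_t(x)-w,L_t(x)+w]$.

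### A heavy sweep of small mass

**Lemma 4.** For all integers $k\ge2$ and $\lambda\ge1$, and every $\tau>0$, there is a $(\lambda k,\lambda\tau2^{-k})$-heavy sweep of duration $\tau$ with
$$K=2\lambda k,\qquad M\le8\lambda^2k\tau,\qquad V\le4\lambda^2k^3\tau.$$

*Proof.* Put $D=k^2$ and $d_i=2^{-i}D/(D+i)$. Define sets $C_0\supset C_1\supset\dots\supset C_k$, starting from $C_0=[0,1]$. The set $C_i$ consists of $2^i$ disjoint closed intervals of length $d_i$. We obtain $C_{i+1}$ by keeping the two end subintervals of length $d_{i+1}$ of each. This is possible because $2d_{i+1}<d_i$.

Let
$$\varphi_i(t)=(D+i)\,|C_i\cap[0,t]|,\qquad \varphi=\varphi_k.$$
Both $\varphi_i$ and $\varphi_{i+1}$ increase by $2^{-i}D$ across each interval of $C_i$. They therefore agree at the endpoints of these intervals and outside $C_i$. On such an interval, $\varphi_{i+1}-\varphi_i$ rises from $0$ to $d_{i+1}$, falls to $-d_{i+1}$, and returns to $0$. Consequently
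$$\varphi(0)=0,\qquad\varphi(1)=D,\qquad\|\varphi-\varphi_i\|_\infty\le2^{-i}.\tag{1}$$

Put $y_\xi(t)=\xi t-\varphi(t)$. We define sets $E_\xi\subset\mathbb R$ for two ranges of $\xi$.

* For $\xi\in[D,D+k)$, let $E_\xi$ be the closed $2^{-k}$-neighborhood of $y_\xi(C_k)$. Let $i=\lfloor\xi-D\rfloor$. On each interval of $C_i$, the function $\xi t-\varphi_i(t)$ varies by at most $2^{-i}$. By (1), the image of that interval under $y_\xi$ has length at most $3\cdot2^{-i}$. Thus $|E_\xi|\le2^i(3\cdot2^{-i}+2\cdot2^{-k})\le5$.
* For $\xi\in[0,k)$, let $E_\xi$ be the closed $2^{-k}$-neighborhood of $y_\xi([0,1]\setminus C_k)$. The set $[0,1]\setminus C_k$ consists of fewer than $2^k$ intervals, of total length $k/(D+k)\le1/k$. The function $\varphi$ is constant on each of them. Thus $|E_\xi|\le1+2=3$.

Take as columns the integers $x$ for which $\xi=D+x/\lambda$ lies in one of the two ranges. Each range gives $\lambda k$ columns. Let $f_x$ be the indicator function of $\lambda\tau E_\xi$, and let $h(t)=\lambda\tau\,y_D(t/\tau)$. Then $h(0)=h(\tau)=0$ by (1), and
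$$L_t(x)=\lambda\tau\,y_\xi(t/\tau).$$

Heaviness follows from the first range when $t/\tau\in C_k$, and from the second otherwise. The mass is at most $\lambda k\cdot\lambda\tau(5+3)$.

Finally, $\xi$ and $\varphi'$ both lie in $[0,D+k]$. So $|\partial_tL_t(x)|\le2\lambda k^2$ almost everywhere in every column, and $V\le2\lambda k\cdot2\lambda k^2\cdot\tau$. $\square$

### Sharing a counterweight

**Lemma 5.** Suppose there is an $(\ell,w)$-heavy sweep with parameters $\tau,M,V,K$. For every even $q\ge2$, there is an $(\ell,w)$-heavy sweep with parameters
$$\tilde\tau=q\tau,\qquad\tilde K=2K+1,\qquad\tilde M\le qM+V,\qquad\tilde V\le q\,\frac{V+5M}2.$$

*Proof.* Let $R$ be a sufficiently large integer. In this proof, $O(1)$ denotes quantities bounded independently of $R$. The bounds may depend on $q$ and on the given sweep.

*The lines.* Put $u(s)=Rs+h(s)$ for $s\in[0,\tau]$. Since $u'=R+O(1)$, this function is strictly increasing. For $t\in[0,q\tau]$, set
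$$s(t)=\operatorname{dist}(t,2\tau\mathbb Z),\qquad\tilde h(t)=u(s(t)),\qquad\tilde L_t(X)=tX+\tilde h(t).$$
The function $\tilde h$ is continuous and piecewise linear, and it vanishes at $0$ and $q\tau$. For $0\le j<q$, call $[j\tau,(j+1)\tau]$ *phase $j$*. In phase $j$ we have $t=j\tau+s(t)$ if $j$ is even, and $t=(j+1)\tau-s(t)$ if $j$ is odd.

*The copies.* Define affine maps
$$T_j(x,y)=\begin{cases}\big(x-R,\ y+j\tau(x-R)\big),&j\text{ even},\\ \big(R-x,\ y+(j+1)\tau(R-x)\big),&j\text{ odd}.\end{cases}$$
They send columns to vertical lines with integer abscissas, preserving distances and order along each column. Substitution shows that, for $t$ in phase $j$, the map $T_j$ sends the line $L_{s(t)}$ to the line $\tilde L_t$.

Let $\mu_j$ be the image of $\mu$ under $T_j$, and let $G_j(t)$ be its mass below $\tilde L_t$. Then
$$G_j(t)=G(s(t))\qquad\text{in phase }j.\tag{2}$$
The support of $\mu_j$ lies within $O(1)$ of $(-R,-j\tau R)$ for even $j$, and within $O(1)$ of $(R,(j+1)\tau R)$ for odd $j$. So these supports are pairwise disjoint. Together the copies use $2K$ columns, none of which is $X=0$.

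*The counterweight.* Write $G'=(G')_+-(G')_-$. Let $\nu$ be the image of the measure $(G')_-(s)\,ds$ under $s\mapsto(0,u(s))$. Its mass is at most $V$. Its density is $(G')_-/u'$, which is at most 1 for large $R$. Since $\tilde L_t(0)=u(s(t))$, its mass below $\tilde L_t$ is, in every phase,
$$G_\nu(t)=\int_0^{s(t)}(G')_-.\tag{3}$$

Set $\tilde\mu=\nu+\sum_j\mu_j$. Together with $\tilde h$, this is a sweep with the stated duration, number of columns and mass bound. It is $(\ell,w)$-heavy, because $\mu_j$ supplies the required columns in phase $j$.

*Variation of a copy during its own phase.* By (2) and (3), in phase $j$,
$$G_j(t)+G_\nu(t)=G(0)+\int_0^{s(t)}(G')_+.$$
The variation of this sum over the phase is
$$\int_0^\tau(G')_+=\frac{V+G(\tau)-G(0)}2\le\frac{V+M}2.\tag{4}$$

*Variation of a copy outside its own phase.* We claim that $G_j$ is monotone on each of the intervals $[0,j\tau]$ and $[(j+1)\tau,q\tau]$.

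Let $j$ be even, and let $(X,Y)$ be in the support of $\mu_j$. Then $X=-R+O(1)$ and $Y=-j\tau R+O(1)$. Throughout an even phase $i$,
$$\tilde L_t(X)=-i\tau R+O(1).$$
So the line is strictly above $(X,Y)$ throughout each even phase $i<j$, and strictly below it throughout each even phase $i>j$. In every odd phase, $\tilde L_t(X)$ is decreasing, because its derivative is $X-u'=-2R+O(1)$. It follows that the indicator of $Y<\tilde L_t(X)$ is nonincreasing on each of the two intervals. Integrating against $\mu_j$ proves the claim for even $j$.

For odd $j$, we have $X=R+O(1)$ and $Y=(j+1)\tau R+O(1)$. Now $\tilde L_t(X)=(i+1)\tau R+O(1)$ throughout an odd phase $i$, and $\tilde L_t(X)$ is increasing in every even phase. The same reasoning shows that $G_j$ is nondecreasing on each of the two intervals.

Thus $G_j$ has variation at most $2M$ outside phase $j$. In phase $j$, write the total mass below the line as $(G_j+G_\nu)+\sum_{i\ne j}G_i$. Summing over the phases and using (4) gives
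$$\tilde V\le q\,\frac{V+M}2+2qM.\qquad\square$$

**Lemma 6.** For every sufficiently large integer $k$ and every integer $\lambda\ge1$, there is a $(\lambda k,\lambda4^{-k})$-heavy sweep of duration $2\sqrt3$ with
$$M\le32\lambda^2k,\qquad V\le170\lambda^2k,\qquad K\le6\lambda k^3.$$

*Proof.* Let $J=\lceil2\log_2k\rceil$, $q=54k^2$ and $\tau_i=2\sqrt3\,q^{i-J}$. Start from Lemma 4 with duration $\tau_0$, and apply Lemma 5 exactly $J$ times.

Write the mass and variation after $i$ steps as $a_i\lambda^2k\tau_i$ and $b_i\lambda^2k\tau_i$. Then $a_0\le8$, $b_0\le4k^2$, and
$$a_{i+1}\le a_i+\frac{b_i}q,\qquad b_{i+1}\le\frac{b_i+5a_i}2.$$
We claim that $a_i\le9$ and $b_i\le45+4k^22^{-i}$ for $0\le i\le J$. Suppose this holds up to some index $i<J$. The bound on $b_{i+1}$ follows directly. Since $J\le k^2$, we also have
$$a_{i+1}\le8+\frac{45J+8k^2}q\le9.$$
Hence $a_J\le9$ and $b_J\le49$, which give the bounds on $M$ and $V$.

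The number of columns is less than $2^J(2\lambda k+1)\le6\lambda k^3$. Finally, $q^J=2^{O(\log^2k)}$, so $\lambda\tau_02^{-k}\ge\lambda4^{-k}$ for large $k$. $\square$

## 4. Proof of Theorem 2

Let $k$ be large and $n\ge2^{7k}$. Put $\lambda=\lfloor\sqrt{n/(800k)}\rfloor$, so that
$$\lambda\ge8^k,\qquad800\lambda^2k\le n\le3200\lambda^2k.\tag{5}$$
Take the sweep of Lemma 6, with $\ell=\lambda k$ and $w=\lambda4^{-k}$.

We construct $n$ points at mutual distances at least 1. The disks of radius $0.49$ around them are pairwise disjoint, and a final rescaling makes them unit disks.

### Step 1: Covering all directions

Apply the shear $(x,y)\mapsto(x,y+(2-\sqrt3)x)$. It preserves the columns and distances along them. The lines of the sweep now have slopes from $2-\sqrt3=\tan15^\circ$ to $2+\sqrt3=\tan75^\circ$. The first and last lines pass through the origin.

Write $e(\theta)=(\cos\theta,\sin\theta)$. For large $R$, consider the equilateral triangle
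$$z_0=0,\qquad z_1=Re(\pi/3),\qquad z_2=Re(0).$$
For $i=0,1,2$, rotate a copy of the sheared sweep by $i\pi/3-\pi/12$ and move its origin to $z_i$. Let $\mu^*$ be the sum of the three measures. As before, $O(1)$ means bounded independently of $R$.

For $\theta\in[i\pi/3,(i+1)\pi/3]$, let $L(\theta)$ be the line of copy $i$ with direction $e(\theta)$. The first and last lines of each copy extend the two sides of the triangle at $z_i$. So the definitions agree at $\pi/3$ and $2\pi/3$, and $L(\pi)$ is $L(0)$ with reversed orientation. We can therefore write, for all real $\theta$,
$$L(\theta)=\{p:\langle p,e(\theta+\pi/2)\rangle=\beta(\theta)\},$$
where $\beta$ is Lipschitz and $\beta(\theta+\pi)=-\beta(\theta)$.

Every $L(\theta)$ has $\mu^*$-measure zero. Indeed, a line of copy $i$ is transverse to the columns of that copy and passes within $O(1)$ of $z_i$. If it is parallel to the columns of another copy, it makes an angle of at least $15^\circ$ with each side of the triangle. For large $R$, it then misses the supports of both other copies.

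Consequently
$$g(\theta)=\mu^*(\text{left of }L(\theta))-\mu^*(\text{right of }L(\theta))$$
is continuous, and $g(\theta+\pi)=-g(\theta)$.

On $[i\pi/3,(i+1)\pi/3]$, copy $i$ contributes variation $2V$ to $g$. In the coordinates of this copy, every point of the other two supports has $|x|\ge R\cos75^\circ-O(1)$. For large $R$, the height $(t+2-\sqrt3)x+h(t)$ of the moving line at such an $x$ is strictly monotone in $t$. So each such point changes sides at most once, and each of the other two copies contributes variation at most $2M$. Hence
$$\operatorname{Var}_{[0,\pi]}g\le6V+12M.\tag{6}$$

### Step 2: Replacing mass by points

In each column of each copy, let $F_x(y)=\int_{-\infty}^yf_x$. For every integer $j$ with $1\le j\le\int f_x$, place a point at the least height $y$ with $F_x(y)=j$. Call the resulting set $P_0$. It has the following properties.

1. We have $|P_0|\le3M$.
2. Its points are at mutual distances at least 1. This holds because $F_x$ is 1-Lipschitz, the columns of a copy are at least 1 apart, and the copies are far apart.
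3. In any open halfplane, the number of points differs from the $\mu^*$-mass by at most 1 per column, and so by at most $3K$ in total.
4. Inside an open interval on which $f_x=1$, the points are exactly the heights at which $F_x$ is an integer. They therefore occur with spacing exactly 1 throughout the interval.

### Step 3: Distant counterweights

Let $(dg)_+$ and $(dg)_-$ be the positive and negative variation measures of $g$ on the circle $\mathbb R/2\pi\mathbb Z$. They have no atoms, and rotation by $\pi$ exchanges them. By (6), the measure $\frac12(dg)_+$ has mass at most $3V+6M$.

Put $r=n-|P_0|$. By Lemma 6 and (5), we have $3V+9M\le798\lambda^2k\le n$. So we can choose $\kappa\ge0$ such that
$$\sigma=\tfrac12(dg)_++\kappa\,d\theta$$
has total mass exactly $r$. For every $\theta$,
$$\sigma\big((\theta,\theta+\pi)\big)-\sigma\big((\theta-\pi,\theta)\big)=\tfrac12\big(g(\theta+\pi)-g(\theta)\big)=-g(\theta).\tag{7}$$

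Choose $\alpha_1<\dots<\alpha_r$ in $(0,2\pi)$ with $\sigma([0,\alpha_j])=j-\frac12$. The number of these angles in any open semicircle differs from its $\sigma$-mass by at most 1. For large $R'$, put
$$p_j=\beta(\alpha_j)\,e(\alpha_j+\pi/2)+R'e(\alpha_j).$$
The signed distance of $p_j$ from $L(\theta)$, positive on the left, is
$$R'\sin(\alpha_j-\theta)+\big[\beta(\alpha_j)\cos(\alpha_j-\theta)-\beta(\theta)\big].$$
The bracket is Lipschitz in $\theta$ and vanishes on $\alpha_j+\pi\mathbb Z$. Its absolute value is therefore at most $C|\sin(\alpha_j-\theta)|$, with $C$ independent of $R'$.

So for large $R'$, and for all $\theta$ simultaneously, $p_j$ lies to the left of $L(\theta)$ exactly when $\alpha_j\in(\theta,\theta+\pi)$. It lies to the right exactly when $\alpha_j\in(\theta-\pi,\theta)$. After increasing $R'$ if necessary, the $n$ points of
$$P=P_0\cup\{p_1,\dots,p_r\}$$
are at mutual distances at least 1.

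By (7), the two quantities
$$\mu^*(\text{left of }L(\theta))+\sigma\big((\theta,\theta+\pi)\big),\qquad\mu^*(\text{right of }L(\theta))+\sigma\big((\theta-\pi,\theta)\big)$$
are equal. Their sum is $3M+r\ge n$. Using property 3, we conclude that
$$\text{each open side of each }L(\theta)\text{ contains at least }\tfrac n2-3K-1\text{ points of }P.\tag{8}$$

### Step 4: Every nearly halving line cuts many disks

Let $\Lambda$ be a line with at most $(\frac12+8^{-k})n$ points of $P$ on each open side. It is parallel to a line $L(\theta)$ of one of the three copies. In the coordinates of that copy, $\Lambda$ is obtained by shifting $L(\theta)$ vertically by some amount $\delta$.

Suppose that $|\delta|>w-1$. By heaviness and property 4, at least $\ell(w-2)$ points lie strictly between the two lines. By (8), the number of points on one open side of $\Lambda$ then exceeds $n/2$ by at least
$$\ell(w-2)-3K-1\ \ge\ \lambda^2k4^{-k}-21\lambda k^3\ \ge\ \tfrac12\lambda^2k4^{-k}\ \ge\ \frac{4^{-k}n}{6400}\ >\ 8^{-k}n.$$
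Here we used (5) and that $k$ is large. This contradicts the choice of $\Lambda$.

Hence $|\delta|\le w-1$. By heaviness and property 4, each of $\ell$ columns contains a point at vertical distance at most $\frac12$ from $\Lambda$. The inclination of $\Lambda$ is at least $15^\circ$, so this point is at Euclidean distance at most $\frac12\cos15^\circ<0.49$ from $\Lambda$. Therefore $\Lambda$ cuts at least
$$\ell=\lambda k\ge\sqrt{nk/3200}\ge\sqrt{nk}/60$$
disks. $\square$

## 5. The lower bound in Theorem 1

Call a family $\mathcal F$ of $N$ pairwise disjoint unit disks *$(\eta,v)$-hard* if every line with at most $(\frac12+\eta)N$ centers on each open side cuts at least $v$ disks.

**Lemma 7.** Let $t$ be an integer with $1\le t\le1+m/n$, and let $N=\lfloor n/t\rfloor$. Suppose there is an $(\eta,v)$-hard family of $N$ disks, and that $\varepsilon N+1+v\le\eta N$. Then $\operatorname{sep}(n,m,\varepsilon)\ge tv$.

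*Proof.* Replace each disk of the hard family $\mathcal F$ by $t$ distinct disks of radius $1+\gamma$ that contain it. For small $\gamma>0$, replacements of different disks are disjoint. Add $n-tN$ isolated disks of the same radius. Up to scaling, we obtain $n$ unit disks with $N\binom t2\le m$ intersecting pairs.

Suppose an $\varepsilon$-balanced line cuts $s<tv$ of them. Each center of $\mathcal F$ on a given open side accounts for $t$ new disks, each of which is either cut or contained in that side. The number of such centers is thus at most
$$\frac{(\frac12+\varepsilon)n+s}t\le\Big(\frac12+\varepsilon\Big)N+1+v\le\Big(\frac12+\eta\Big)N.$$
So the line cuts at least $v$ disks of $\mathcal F$, and hence at least $tv$ new disks. This is a contradiction. $\square$

**Case 1: $\rho\ge2^{7k_0}$.** Put $k=\lfloor\frac17\log_2\rho\rfloor$, $t=1+\lfloor m/n\rfloor$ and $N=\lfloor n/t\rfloor$. Since $n/t\ge n^2/(m+n)\ge\rho^2$, we have $N\ge2^{14k}$. Also $\varepsilon\le2^{-7k}$.

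Theorem 2 gives an $(8^{-k},v)$-hard family with $v=\sqrt{Nk}/60$, and
$$\varepsilon+\frac{1+v}N\le(2+\sqrt k)\,2^{-7k}\le8^{-k}.$$
Moreover, $t^2N\ge tn/2\ge(m+n)/4$. Lemma 7 now gives
$$\operatorname{sep}(n,m,\varepsilon)\ge\frac{\sqrt{(m+n)k}}{120}=\Omega(B).$$

**Case 2: $\rho<2^{7k_0}$.** Here $B=O(\sqrt{m+n})$. Place unit disks at $N$ points closest to the origin in a triangular lattice of side $2.1$. These disks are pairwise disjoint. Let $r=\Theta(\sqrt N)$ be the largest distance of a chosen center from the origin, and let $N$ be large.

A line at distance more than $0.9r$ from the origin cuts off less than 5% of the area of the disk of radius $r$. It therefore leaves more than $0.9N$ centers on one open side. Every other line has a segment of length $\Omega(r)$ inside the disk of radius $r-3$. So it meets $\Omega(r)$ lattice triangles whose vertices are all chosen centers.

A line meeting such a triangle cuts one of the three disks at its vertices. Otherwise one vertex would be more than 1 from the line on one side, and the other two would be more than 1 from it on the other side. That is impossible, since the altitude is $2.1\sqrt3/2<2$.

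Each vertex belongs to six triangles. Hence there are absolute constants $c_1>0$ and $n_0$ such that, for $N\ge n_0$, the family is $(\frac25,c_1\sqrt N)$-hard and $N/3+1+c_1\sqrt N\le2N/5$.

For $n\ge n_0$, apply Lemma 7 with
$$t=\min\{1+\lfloor m/n\rfloor,\ \lfloor n/n_0\rfloor\}.$$
Then $N\ge n_0$. Since $m+n\le n^2$, we also have $t\ge(m+n)/(2n_0n)$. Therefore
$$\operatorname{sep}(n,m,\varepsilon)\ge c_1t\sqrt N\ge c_1\sqrt{tn/2}=\Omega(\sqrt{m+n})=\Omega(B).$$
This completes the proof of Theorem 1. $\square$

## 6. Higher dimensions

The logarithmic cost of exact balance occurs only in the plane. The next proposition follows from the classical Fourier method for hyperplane integrals, due to Falconer [4] and to Oberlin and Stein [10]. We include it to complete the answer to the question of [7], and claim no novelty for the method.

**Proposition 8.** Let $d\ge3$. For any $n$ unit balls in $\mathbb R^d$ with at most $m$ intersecting pairs, there is a direction such that every hyperplane orthogonal to it meets $O_d((m+n)^{1/d}n^{1-2/d})$ balls.

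*Proof.* Constants may depend on $d$. Fix a smooth function $\psi\ge0$ that is at least 1 on the ball of radius 2 about the origin and vanishes outside the ball of radius 3. Let $f(x)=\sum_p\psi(x-p)$, summed over the centers. Then $\|f\|_1=O(n)$.

Partition space into congruent cubes $Q$ of diameter 2, and let $n_Q$ count the centers in $Q$. Then $\sum_Qn_Q^2\le n+2m$. Each cube is within distance 6 of $O(1)$ cubes, and $2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$. So there are $O(m+n)$ ordered pairs of centers at distance at most 6, and $\|f\|_2^2=O(m+n)$.

If a hyperplane with unit normal $u$ meets $s$ balls, the integral of $f$ over it is $\Omega(s)$. By one-dimensional Fourier inversion, this integral is at most $\int_{\mathbb R}|\hat f(ru)|\,dr$. The average of this bound over $u$ is a constant times
$$\int_{\mathbb R^d}|\hat f(\xi)|\,|\xi|^{1-d}\,d\xi=O\big(na+\sqrt{m+n}\;a^{1-d/2}\big)\qquad\text{for every }a>0.$$
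For $|\xi|\le a$ we used $|\hat f|\le\|f\|_1$. For $|\xi|>a$ we used Cauchy–Schwarz, Plancherel's theorem and $d\ge3$. Taking $a=((m+n)/n^2)^{1/d}$ proves the proposition. $\square$

Taking $m=0$ and the median hyperplane in this direction gives a halving hyperplane meeting $O_d(n^{1-1/d})$ balls. The question of Hoffmann, Kusters and Miltzow therefore has a positive answer for $d\ge3$ and, by Theorem 2, a negative answer for $d=2$.

## References

1. N. Alon, M. Katchalski and W. R. Pulleyblank, Cutting disjoint disks by straight lines, *Discrete Comput. Geom.* 4 (1989), 239–243.
2. P. Carmi, M. K. Chiu, M. J. Katz, M. Korman, Y. Okamoto, A. van Renssen, M. Roeloffzen, T. Shiitada and S. Smorodinsky, Balanced line separators of unit disk graphs, WADS 2017; arXiv:1709.02579.
3. A. Córdoba, The Kakeya maximal function and the spherical summation multipliers, *Amer. J. Math.* 99 (1977), 1–22.
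4. K. J. Falconer, Continuity properties of $k$-plane integrals and Besicovitch sets, *Math. Proc. Cambridge Philos. Soc.* 87 (1980), 221–226.
5. J. Fox and J. Pach, Separator theorems and Turán-type results for planar intersection graphs, *Adv. Math.* 219 (2008), 1070–1080.
6. J. Fox and J. Tidor, Separators for intersection graphs of spheres, arXiv:2603.22204 (2026).
7. M. Hoffmann, V. Kusters and T. Miltzow, Halving balls in deterministic linear time, ESA 2014; arXiv:1405.1894.
8. U. Keich, On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\mathbb R^2$, *Bull. London Math. Soc.* 31 (1999), 213–221.
9. G. Nivasch, An improved, simple construction of many halving edges, *Contemp. Math.* 453 (2008), 299–305.
10. D. M. Oberlin and E. M. Stein, Mapping properties of the Radon transform, *Indiana Univ. Math. J.* 31 (1982), 641–650.
11. G. Tóth, Point sets with many $k$-sets, *Discrete Comput. Geom.* 26 (2001), 187–194.
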